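# Exact bounds on the BKT temperature and superfluid density of 2D Fermi gases with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive two-dimensional Fermi gas with Rashba spin-orbit coupling (SOC) without a mean-field approximation. Mean-field theory predicts that the Berezinskii-Kosterlitz-Thouless (BKT) temperature tends to $\epsilon_F/16$ as the SOC strength $\lambda$ grows at fixed density. We prove instead that $T_{\rm BKT}\le[1+o(1)]\,\epsilon_F/[4\ln\ln(\lambda^2/\epsilon_B)]$, where $\epsilon_B$ is the binding energy without SOC. This bound agrees, prefactor included, with the Fisher-Hohenberg estimate for bosons of mass $4m$. We also prove that the energy per fermion is at least $-E_B/2$, and that the superfluid fraction of the dilute gas is at most $2m/m_B$ up to a vanishing error. Here $E_B$ and $m_B$ are the binding energy and mass of one molecule. The last two results hold in the zero-range limit. The first holds for a cutoff growing as any power of $\lambda$ greater than one.

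An attractive Fermi gas passes from BCS pairing to Bose condensation of molecules as the attraction grows [1]. SOC offers a second route, because it binds fermions into "rashbons" even at weak attraction [2]. He and Huang [3] worked out this route for the 2D Rashba gas. They solved the two-body problem exactly and the many-body problem in mean-field theory. At large SOC they found $\mu\simeq-E_B/2$, a superfluid density $\rho_s\simeq(2m/m_B)n$ (see also [4]), and $T_{\rm BKT}\simeq(2m/m_B)\epsilon_F/8\to\epsilon_F/16$.

Later work treated the rashbon gas approximately [5] and the ground state by Monte Carlo methods [6]. Rigorous results are few. Hazra, Verma and Randeria [7] showed that $\rho_s\le n$, which with the Nelson-Kosterlitz relation gives $T_{\rm BKT}\le\epsilon_F/8$. Tighter estimates [8] rest on a phase-fluctuation approximation. In a Bose gas $T_{\rm BKT}$ is reduced by a logarithm of the coupling [9], and the corresponding upper bound has been proved for elementary bosons [10]. Goto [11] proved that zero-range dimers never bind to each other, using a spin-reflection positivity that the Rashba term destroys.

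Here we treat the full many-body problem and obtain three results.

(i) Rashbons never form bound clusters, and at large SOC the exact energy per fermion is $-E_B/2+o(\epsilon_F)$.

(ii) At large SOC, $T_{\rm BKT}/\epsilon_F$ tends to zero, at least as fast as Bose-gas theory predicts.

(iii) The mean-field superfluid density of the dilute gas is asymptotically an upper bound on the exact one.

Our tools are the positivity of Kramers-symmetric determinants [12] and a Lee-Yang property. Rayudu and coworkers [13] established the latter for attractive Kramers-symmetric Hamiltonians in a pairing field. We use a time-ordered version of it.

*Model and pair operators* — We set $\hbar=k_B=m=1$ and $\epsilon_F=\pi n$, and work on a torus of side $L$. Let $\Theta$ be time reversal, let $\psi(u)$ annihilate the orbital $u$, and let ${\rm d}\Gamma(D)$ be the second quantization of a one-body operator $D$. Define

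$$P(u)=\psi(\Theta u)\psi(u),\qquad A_u=|u\rangle\langle u|+|\Theta u\rangle\langle\Theta u| .$$

The rule $b(A_u)=P(u)$ extends linearly to all Hermitian $\Theta$-invariant operators $M$. For $\Theta$-invariant $D$,

$$\begin{aligned}
[b(M),b^\dagger(M')]&=\tfrac12{\rm Tr}\,MM'-{\rm d}\Gamma(M'M),\\
[{\rm d}\Gamma(D),b^\dagger(M)]&=b^\dagger(DM+MD^\dagger),\\
[P(u),\psi^\dagger(w)]&=\psi(\Theta A_uw).
\end{aligned}\tag{1}$$

We regularize the contact interaction with $f=e^{-k^2/4\Lambda^2}$. Put $v_{x\sigma}=f\delta_x\otimes|\sigma\rangle$, $P_x=P(v_{x\uparrow})$ and $A_x=A_{v_{x\uparrow}}$, so that $\int A_x\,d^2x=f^2$. The Hamiltonian is

$$H={\rm d}\Gamma(h)-UW,\qquad W=\int P_x^\dagger P_x\,d^2x,\qquad h=\frac{k^2}{2}+\lambda(\sigma_xk_y-\sigma_yk_x).\tag{2}$$

The eigenvalues of $h$ are $k^2/2+\alpha\lambda k$ with $\alpha=\pm$. We write $\sum'=\frac12\sum_\alpha\int d^2k/(2\pi)^2$ and fix $U$ by $U^{-1}=\sum'f^4/(k^2+\epsilon_B)$.

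The letters $C$ and $c$ denote positive constants that may change from line to line. We write $a\asymp b$ if $c\le a/b\le C$. Bounds on infinite systems refer to the upper or lower limit as $L\to\infty$.

*Two-body problem* — For $\xi=h-\mu>0$ define

$$Q(x-y,t)=\tfrac12{\rm Tr}\,(e^{-t\xi}A_xe^{-t\xi}A_y)\ge0,\qquad \Pi(q)=\int_0^\infty\! dt\int d^2r\,Q(r,t)\cos q\cdot r.\tag{3}$$

Let $\Pi'(q)$ be the same integral with an extra factor $t$. Then $\Pi(0)=\sum'f^4/2\xi$ and $\Pi'(0)=\sum'f^4/(2\xi)^2$.

A pair of momentum $q$ is bound with energy $2\mu$ when $U\Pi(q)=1$. Since $Q\ge0$, the lowest state has $q=0$. Its energy is $-E_B$, and $\mathcal E=E_B-\lambda^2$ is its dissociation energy. We always take $\Lambda^2\ge E_B$. For $\Lambda\to\infty$, Ref. [3] gives

$$\ln\frac{E_B}{\epsilon_B}=\frac{2\lambda}{\sqrt{\mathcal E}}\arctan\frac{\lambda}{\sqrt{\mathcal E}},\qquad
1-\frac{2m}{m_B}=\frac{\int k\,dk\;8\lambda^4k^2/(e_kD_k^2)}{\int k\,dk\;(e_k^2+4\lambda^2k^2)/D_k^2},\tag{4}$$

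where $e_k=k^2+E_B$ and $D_k=e_k^2-4\lambda^2k^2$. Put $\ell=\ln(\lambda^2/\epsilon_B)$. At large SOC, $\mathcal E\simeq\pi^2\lambda^2/\ell^2$ and $m_B\to4m$.

*Ground state* — Let $E_N$ be the lowest energy of $N$ fermions. The following extends Goto's bound for balanced spins [11] to SOC.

**Theorem 1.** *Let $H={\rm d}\Gamma(h)-\sum_jb^\dagger(B_j)b(B_j)$, where $h$ and the operators $B_j\ge0$ are $\Theta$-invariant. Then $E_N\ge NE_2/2$ for every $N$. For the Rashba gas with $n\le c\sqrt{\mathcal EE_B}$, the ground-state energy density $e$ satisfies, uniformly in $\Lambda$,*

$$0\le\frac en+\frac{E_B}{2}\le\min\Big\{C\epsilon_F\sqrt{\mathcal E/E_B},\ \frac{\mathcal E}{2}\Big\}.\tag{5}$$

Widely separated rashbons saturate the lower bound. At fixed density and large SOC, the energy per fermion above $-E_B/2$ is $O(\epsilon_F/\ell)$.

*BKT transition temperature* — In a BKT phase, pair correlations decay no faster than $r^{-1/4}$. The pair susceptibility

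$$\chi=\int_0^\beta d\tau\int d^2y\,\langle P_y^\dagger(\tau)P_0\rangle\tag{6}$$

then diverges with $L$. A bound on $\chi$ that is uniform in $L$ therefore excludes this phase.

**Theorem 2.** *Fix $n$, $\epsilon_B$, $\varepsilon>0$ and $\nu>1$, and let $\Lambda^2=\epsilon_B(\lambda^2/\epsilon_B)^\nu$. For all sufficiently large $\lambda$ and all temperatures*

$$(1+\varepsilon)\frac{\epsilon_F}{4\ln\ell}\le T\le\epsilon_F,\tag{7}$$

*the Gibbs state of density $n$ has $\chi\le C\lambda^2/n$ for all large $L$. The constant depends only on $\nu$.*

For large $\lambda$ the window (7) extends far below $\epsilon_F/16$, so the mean-field limit is false. Temperatures above the window are excluded by Ref. [7]. Hence

$$T_{\rm BKT}\le[1+o(1)]\,\frac{\epsilon_F}{4\ln\ln(\lambda^2/\epsilon_B)}.\tag{8}$$

For a Bose gas with coupling $g_B$, Ref. [9] predicts $T_{\rm BKT}\simeq2\pi n_B/[m_B\ln(1/m_Bg_B)]$. With $n_B=n/2$, $m_B=4m$ and $g_B\asymp1/\ell$, this is the right side of (8).

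The proof has the same two parts as the argument for bosons in Ref. [10]. First, $\chi$ stays finite until $2\mu$ comes within $O(\epsilon_F/\ell)$ of $-E_B$. Second, at that chemical potential the thermal rashbons already exceed the density $n$. The first part is the difficult one for fermions, since the exchange of constituents between pairs has no definite sign.

Finally we turn to the superfluid density. Replace $k$ by $k+\vartheta$ in $h$, and define $\rho_s=\nabla_\vartheta^2\Omega/2L^2$ at $\vartheta=0$, where $\Omega$ is the grand potential.

**Theorem 3.** *Consider Gibbs states, or their zero-temperature limits, with excess energy $\delta=\langle H\rangle/\langle N\rangle+E_B/2\le\mathcal E$. In the limit $L,\Lambda\to\infty$, for all $\lambda$ and $\epsilon_B$,*

$$\frac{\rho_s}{n}\le\frac{2m}{m_B}+C\sqrt{\frac{\delta}{E_B}},\tag{9}$$

*with an absolute constant $C$.*

By (5), the ground state with $n\le c\sqrt{\mathcal EE_B}$ has $\rho_s/n\le2m/m_B+C\sqrt{\epsilon_F/E_B}$. At large SOC this improves the bound $\rho_s\le n$ by a factor of two. The suppression found in Refs. [3, 4] therefore survives all fluctuations.

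Equations (8) and (9) are upper bounds. We do not prove that a superfluid phase exists. The convergence in (8) is doubly logarithmic, so it describes the limit and is not a numerical estimate at moderate SOC.

## Appendix

### (A) Positivity and Zeros of Pair Correlation Functions

Let $H$ be as in Theorem 1. Each $B_j$ is a sum of operators $A_u$, so the interaction is a sum of terms $-P^\dagger(u)P(u')$. We take finitely many modes and terms. The model (2) follows as a limit, since its interaction is bounded at fixed $L$ and $\Lambda$.

Let $\langle\cdots\rangle$ be the imaginary-time-ordered Gibbs average, or the time-ordered vacuum amplitude over the interval $[0,\beta]$. At equal times, creation operators count as later. A vector may be a sum of vectors placed at different times, in which case $\psi(u)$ is the sum of the corresponding fields. For independent variables $z_i,\bar z_j$ put

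$$Z=\Big\langle\prod_i[1+z_iP(u_i)]\prod_j[1+\bar z_jP^\dagger(w_j)]\Big\rangle .$$

**Lemma.** (a) *The coefficients of $Z$ are nonnegative.* (b) *$Z\ne0$ if all variables have positive real part.* (c) *For any product $Y$ of pair operators,*

$$|\langle\psi^\dagger(w)\psi(u)Y\rangle|^2\le\langle Y\rangle\langle P^\dagger(w)P(u)Y\rangle .$$

*Proof.* Start without interaction. Let $G$ be the matrix of contractions of $(u_i,\Theta u_i)$ with $(w_j,\Theta w_j)$. By time reversal, each $2\times2$ block of $G$ is a quaternion. The coefficients of $Z$ are determinants of square block submatrices, and these are nonnegative [12]. The Gaussian integral for $Z$ is a Pfaffian whose square is

$$Z^2=\det(1+\bar zG^\dagger zG)=\det\bar z\,\det(\bar z^{-1}+G^\dagger zG),$$

with $z$ and $\bar z$ diagonal. The last matrix has a positive definite Hermitian part, which gives (b).

With interaction, each term of the Dyson series is such a determinant with a positive weight. This gives (a).

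Inserting $\psi^\dagger(w)\psi(u)$ multiplies a term, up to sign, by one entry of a Schur complement $\mathsf q$, which is a quaternion. Inserting $P^\dagger(w)P(u)$ multiplies it by $|\mathsf q|^2$. Singular cases follow by continuity. The Cauchy-Schwarz inequality over the terms gives (c).

For (b) we use the Trotter formula and a contraction in the manner of Lieb and Sokal [14]. A factor $1+aP^\dagger(u)P(u')$ with $a>0$ is produced by adding two variables and mapping

$$Z_{00}+zZ_{10}+\bar zZ_{01}+z\bar zZ_{11}\ \mapsto\ Z_{00}+aZ_{11}.$$

First shift both new variables by a small positive number, and fix the other variables in the right half-plane. On the diagonal $z=\bar z$, the quadratic has no root in the closed right half-plane, so $Z_{00}\neq0$. If $Z_{00}=-aZ_{11}$, the product of its roots would be $-a$. This is impossible for two numbers in the open left half-plane. Hurwitz's theorem removes the shift and handles the Trotter limit. ∎

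Set every variable equal to a positive multiple of $\zeta$. Number conservation and (b) give $Z=\sum_pe_p\zeta^{2p}=\prod_i(1+r_i\zeta^2)$ with $r_i\ge0$. As in Newman's inequalities [14], it follows that

$$e_p^2\ge e_{p-1}e_{p+1},\qquad e_p\le e_1^p/p!\,.\tag{A1}$$

### (B) Bounds on the Ground-State Energy

Choose an orthonormal basis $(u_i,\Theta u_i)$. In the vacuum amplitude, place all $P^\dagger(u_i)$ at time $0$ and all $P(u_i)$ at time $\beta$, with every variable equal to $\zeta$. Then

$$e_p=\langle\Phi_p|e^{-\beta H}|\Phi_p\rangle,\qquad\Phi_p=b^\dagger(1)^p|0\rangle/p!\,,$$

which does not depend on the basis.

By Gram-Schmidt, any normalized state $S\propto\prod_{i=1}^pP^\dagger(w_i)|0\rangle$ is one term of $\Phi_p$ in a suitable basis. Part (a) then gives $\langle S|e^{-\beta H}|S\rangle\le e_p$. By polarization, the $P^\dagger(w)$ span all pair creation operators, so the states $S$ span the $2p$-particle sector. Hence $-\beta^{-1}\ln e_p\to E_{2p}$ as $\beta\to\infty$. The first inequality in (A1), with $E_0=0$, now gives $E_{2p}\ge pE_2$.

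For odd $N$, add a decoupled Kramers doublet of energy $E_2/2$. This leaves the lowest two-body energy unchanged, because $E_2\le2E_1$. Putting one extra fermion in the doublet gives $E_N+E_2/2\ge(N+1)E_2/2$.

For the upper bound in (5), put $a=2h+E_B\ge\mathcal E$ and $y=\Delta f^2/a$. The BCS state $e^{b^\dagger(y)}|0\rangle$, once normalized, has

$$n=2\sum{}'\frac{y^2}{1+y^2},\qquad\langle P_x\rangle=\sum{}'\frac{f^2y}{1+y^2}.$$

Use $-U\langle P_x^\dagger P_x\rangle\le-2\Delta\langle P_x\rangle+\Delta^2/U$ and $U^{-1}=\sum'f^4/a$. This gives

$$e+\frac{nE_B}{2}\le\sum{}'\frac{ay^4}{1+y^2}\le\frac{\Delta^2n}{2\mathcal E}.$$

For $p>1$, direct integration gives

$$\sum{}'f^4a^{-p}\asymp\mathcal E^{1-p}\big(1+\lambda/\sqrt{\mathcal E}\big).\tag{B1}$$

If $\Delta\le\mathcal E$, then $y\le1$ and $n\ge\sum'y^2\asymp\Delta^2\sqrt{E_B}/\mathcal E^{3/2}$. Every density $n\le c\sqrt{\mathcal EE_B}$ is therefore reached with $\Delta\le\mathcal E$, and (5) follows.

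### (C) Estimates at Large SOC

Sections (C)–(E) use the setting of Theorem 2, and constants may depend on $\nu$. The symbol $o(1)$ refers to $\lambda\to\infty$ after $L\to\infty$, uniformly in $T\le\epsilon_F$. We assume that $2\mu\le-E_B$ and that the density is at most $n$. We write $K=H-\mu N$ and $z=-2\mu-\lambda^2$, so that $2\xi\ge z\ge\mathcal E$.

The cutoff changes the first equation of (4) by $O(\ell\lambda^2/\Lambda^2)=o(1)$. Therefore

$$U\asymp1/\ell,\qquad\mathcal E\asymp\lambda^2/\ell^2,\qquad\Pi'(0)\asymp\ell/\mathcal E\quad\text{for }z\asymp\mathcal E.\tag{C1}$$

In particular, $n/\mathcal E$ is smaller than any power of $1/\ell$.

*Range of the propagator.* The Hermitian part of $h(k+iy)$ is $h(k)-y^2/2$. With $t'=t+\Lambda^{-2}$, Plancherel's theorem gives

$$\int e^{2y\cdot r}Q\,d^2r\le C\big(1/t'+\lambda/\sqrt{t'}\big)\,e^{t'y^2-t\mathcal E}.$$

Take $y=\pm t'^{-1/2}$ along each axis and apply Cauchy-Schwarz. This yields

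$$\int\Big(1+\frac{|r|}{\sqrt{t'}}\Big)\sqrt Q\,d^2r\le C(1+\lambda\sqrt t)^{1/2}e^{-t\mathcal E/2},\qquad\int r^2Q\,d^2r\le C(1+\lambda\sqrt t)\,e^{-t\mathcal E}.\tag{C2}$$

Periodization does not increase the first integral.

*Pair mass.* Let $z\asymp\mathcal E$. By Plancherel's theorem,

$$\int dt\int r^2Q\,d^2r=\int dt\int\frac{d^2k}{(2\pi)^2}\,\tfrac12{\rm Tr}\,|\nabla_k(f^2e^{-t\xi})|^2 .$$

The radial derivative of the exponential contributes $\sum'2f^4(k+\alpha\lambda)^2/(2\xi)^3=[\frac12+o(1)]\Pi'(0)$. The squared derivatives of $f$ and of the helicity projectors contribute $O(\ell/\lambda^2)$, which is $o(1)\Pi'(0)$. Now use $\cos x\ge1-x^2/2$ and, for $\Pi'$, the second bound in (C2). For $q^2\le8\epsilon_F$ we obtain

$$\Pi(0)-\Pi(q)\le[1+o(1)]\frac{q^2}{8}\Pi'(0),\qquad\Pi'(q)=[1-o(1)]\Pi'(0).\tag{C3}$$

*Local pair density.* Let $U'$ be the coupling at which the dissociation energy is $4\mathcal E$. By (C1), $\theta=1-U/U'\ge c$. Put $K_0={\rm d}\Gamma(h+\lambda^2/2)$. For large $L$, Theorem 1 gives $K_0-U'W\ge-3\mathcal EN$, and hence $K\ge\theta K_0-3\mathcal EN$.

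Let $S$ be the entropy. Comparison with the vacuum gives $\langle K\rangle\le TS$. The Gibbs inequality for a free gas gives

$$TS\le\tfrac\theta2\langle K_0+\mathcal EN\rangle+T\,{\rm Tr}\,e^{-\theta(h+\lambda^2/2+\mathcal E)/2T}.$$

The last term is $o(1)L^2$, so $\langle K_0\rangle\le C\mathcal EnL^2$. Since $U'W\le K_0+3\mathcal EN$, we conclude that

$$\langle P_x^\dagger P_x\rangle\le s,\qquad s=C\ell\,\mathcal En.\tag{C4}$$

### (D) Finiteness of the Pair Susceptibility

Put $\mu_*=-(E_B+\eta)/2$ with $\eta=C_1n/\ell$, where $C_1$ is a large constant. We show that $\chi\le C\lambda^2/n$ whenever $\mu\le\mu_*$ and the density is at most $n$. Write

$$\langle\!\langle X\rangle\!\rangle=\int_0^\beta d\tau\int d^2y\,\langle XP_y^\dagger(\tau)\rangle$$

for the time-ordered average with one pair source, so that $\chi=\langle\!\langle P_0\rangle\!\rangle$. Let $v$ stand for either $v_{0\sigma}$.

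*Step 1: a bound on monomials.* Call $u$ admissible if

$$\|u\|\le\|v\|,\qquad\langle P^\dagger(u)P(u)\rangle\le s,\qquad\langle\!\langle P(u)\rangle\!\rangle\le\chi .$$

Let $|u|_*$ be the smallest number for which $u/|u|_*$ is admissible.

For admissible $u$, the function $\langle P^\dagger(u)(t)P(u)\rangle$ is log-convex on $[0,\beta]$. It is at most $s$ at $t=0$ and at most $C\Lambda^4$ at $t=\beta$. It is therefore at most $2s$ for $t\le\ell^7/\mathcal E$. By Cauchy-Schwarz the same bound holds for two different admissible vectors.

Now take a monomial whose times lie in $[0,\ell^7/\mathcal E]$, with every creation operator later than every annihilation operator. For $r\le3$ we claim that

$$\big|\langle\!\langle\psi^\dagger(w_1)\cdots\psi^\dagger(w_r)\,\psi(u_1)\cdots\psi(u_{r+2})\rangle\!\rangle\big|\le Cs^{r/2}\chi\prod_i|w_i|_*\prod_j|u_j|_* .\tag{D1}$$

By homogeneity we may take all vectors admissible. Polarization expresses $\psi(\Theta u)\psi(u')$ through the four operators $P(u+i^ku')$. By (a), correlation functions are nonnegative quadratic forms in each vector. The two-point bounds therefore persist for these sums, up to a constant.

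For $r=2p$ we are left with $p$ creation pairs and $p+1$ annihilation pairs. In $Z$, give weight $1/s$ to each creation pair, $1/\chi$ to the discretized source, and $1$ to each annihilation pair. Then $e_1\le C$, and $e_{p+1}$ is at least the required average divided by $s^p\chi$. The second inequality in (A1) proves (D1). For odd $r$, apply (c) to the leftover $\psi^\dagger\psi$ and use the even case.

For a real function $F(k,\alpha)$, translation invariance and (a) give

$$\langle\!\langle P(Fv)\rangle\!\rangle\le\|F\|^2\chi,\qquad\langle P^\dagger(Fv)P(Fv)\rangle\le\|Fv\|^2\|F\|^2n .$$

Put $g=f^2/2\xi$ and $w_t=e^{-t\xi}v$. Since $P(A_xw_t)=Q(x,t)P_x$, we find

$$\begin{gathered}
|v|_*\le1,\qquad|gv|_*\le C/\mathcal E,\qquad|A_xw_t|_*\le\sqrt{Q(x,t)},\\
|w_t|_*,\ |f^2w_t|_*\le C\Big(1+\frac1{t\mathcal E}\Big)^{1/4}e^{-t\mathcal E/2}.
\end{gathered}\tag{D2}$$

*Step 2: an exact equation for $\chi$.* Kubo's identity reads $\langle\!\langle[b(g),K]\rangle\!\rangle=\langle[b(g),\int P_y^\dagger\,d^2y]\rangle$. Evaluating it with (1) gives

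$$\chi\,[1-U\Pi(0)]+U\sum_\sigma J_\sigma=\Pi(0)-\frac{\langle{\rm d}\Gamma(f^2g)\rangle}{L^2}\le\Pi(0),\tag{D3}$$

where $J_\sigma=\langle\!\langle\psi^\dagger(v_{0\sigma})\psi(gv_{0\sigma})P_0\rangle\!\rangle$.

If $z>2\mathcal E$, then $1-U\Pi(0)\ge c$, while (D1) gives $U|J_\sigma|\le CU\sqrt s\,\chi/\mathcal E=o(1)\chi$. In that case $\chi\le C\ell$. From now on let $z\le2\mathcal E$, where a sharper bound on $J_\sigma$ is needed.

*Step 3: the pair field varies slowly.* Put $t_0=\ell^2/\mathcal E$. Fix $\tau\le t_0$ and admissible $u,u'$, and define

$$\Phi(x,t)=\langle\!\langle P_x^\dagger(\tau+t)\,\psi(\Theta u)(\tau)\,\psi(u')P_0\rangle\!\rangle .$$

By (D1), $|\Phi|\le Cs\chi$. Let $A_{x,t}=e^{-t\xi}A_xe^{-t\xi}$. Differentiating $b^\dagger(A_{x,t})(t)$ with respect to $t$ and using (1) gives

$$P_x^\dagger=b^\dagger(A_{x,t_0})(t_0)+U\int_0^{t_0}\!dt\int d^2y\,\big[Q(y-x,t)P_y^\dagger-P_y^\dagger\,{\rm d}\Gamma(A_{x,t}A_y)\big](t).$$

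There are no contact terms with the source, because creation operators commute with $P^\dagger$.

Insert this identity in $\Phi$. By (D1) and (D2), the first term contributes at most $Ce^{-\ell^2}s\chi$. The last term is a monomial with $r=3$ whose coefficients are bounded by $\sqrt Q$. By (C2) it contributes at most

$$CU\frac{\sqrt\ell}{\mathcal E}\,s^{3/2}\chi\le C\sqrt{n/\mathcal E}\,s\chi .$$

Up to these errors, $\Phi$ equals its own average against the kernel $\kappa=UQ\,\mathbf 1_{t<t_0}$. This kernel is nonnegative and has mass at most $U\Pi(0)\le1$. Iterate $j=\lceil\ell^4\rceil$ times. All times stay below $\ell^7/\mathcal E$, and the accumulated error is $o(1/\ell)s\chi$.

For $\lambda^{-2}\le t\le2\lambda^{-2}$, and for $x$ in a square of side $c/\lambda$ about the origin,

$$\sqrt{Q}\ge\sum{}'f^2e^{-t\xi}\Big(1-\frac{k^2x^2}{2}\Big)\ge c\lambda^2 .$$

Regard $\kappa$, once normalized, as the step distribution of a random walk. With probability $p\ge cU$, a step is drawn uniformly from this space-time cell.

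A sum of $M\geq1$ such steps has a spatial density whose gradient has $L^1$ norm at most $C\lambda/\sqrt M$. Averaging over the binomial number $M$, a spatial shift by $x$ changes the $j$-fold convolution of $\kappa$ by at most $C\lambda|x|/\sqrt{jp}+2e^{-jp}$ in $L^1$. Since $jp\ge c\ell^3$,

$$|\Phi(x,0)-\Phi(0,0)|\le Cs\chi\,\big(\ell^{-3/2}\lambda|x|+\ell^{-1}\big).\tag{D4}$$

*Step 4: the exchange term.* The same differentiation for a single fermion gives

$$\psi^\dagger(v)=\psi^\dagger(w_{t_0})(t_0)+U\int_0^{t_0}d\tau\int d^2x\,\big[P_x^\dagger\,\psi(\Theta A_xw_\tau)\big](\tau).$$

Insert this in $J_\sigma$. The first term contributes at most $Ce^{-\ell^2/2}\sqrt s\,\chi/\mathcal E$, which is negligible.

In the second term, use (D4) for each $x$ to replace $P_x^\dagger$ by $P_0^\dagger$. By (C2) and (D2), the cost is at most

$$\frac{CUs\chi}{\mathcal E}\int d\tau\int d^2x\,\sqrt Q\,\big(\ell^{-3/2}\lambda|x|+\ell^{-1}\big)\le\frac{CUs\chi}{\mathcal E^2}.$$

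The $x$ integral can now be done exactly, since $\int A_xw_\tau\,d^2x=f^2w_\tau$. By (D1) and (D2), what remains is at most

$$\frac{CUs\chi}{\mathcal E}\int d\tau\,|f^2w_\tau|_*\le\frac{CUs\chi}{\mathcal E^2}.$$

Hence $U|J_\sigma|\le Cn\chi/(\ell\mathcal E)$, with $C$ independent of $C_1$.

By (C1), $1-U\Pi(0)\ge c\eta/\mathcal E=cC_1n/(\ell\mathcal E)$. For large $C_1$ this dominates the exchange term in (D3). As $\chi$ is finite at finite $L$, we obtain $\chi\le C\ell^2\mathcal E/n\le C\lambda^2/n$.

### (E) The Density of Thermal Rashbons

We show that the density at $\mu_*$ exceeds $n$ throughout the window (7). The density increases with $\mu$, so the state of density $n$ then has $\mu<\mu_*$, and Theorem 2 follows from (D).

Suppose instead that the density at $\mu_*$ is at most $n$, so that (C4) applies. Put $M_x=\int_0^\infty A_{x,t}\,dt\ge0$. Let $\varphi$ run over the orthonormal modes $\sqrt2\cos(q\cdot x)/L$ and $\sqrt2\sin(q\cdot x)/L$ with $0<q^2\le8T$. Put $M=\int\varphi(x)M_x\,d^2x$ and $b=b(M)$. Then

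$$\xi M+M\xi=f\varphi f,\qquad\|M\|\le\frac{\sqrt2}{L\mathcal E},\qquad\tfrac12{\rm Tr}\,MA_x=\Pi(q)\varphi(x),\qquad\tfrac12{\rm Tr}\,M^2=\Pi'(q).$$

By (1) and (C3),

$$d_1=\langle[b,b^\dagger]\rangle=\Pi'(q)-\langle{\rm d}\Gamma(M^2)\rangle=[1-o(1)]\,\Pi'(0).$$

With $R_x=\Pi(q)\varphi(x)-{\rm d}\Gamma(MA_x)$, Eq. (1) also gives

$$[b,[K,b^\dagger]]=\Pi(q)-{\rm d}\Gamma(f\varphi fM)-U\!\int\! R_x^\dagger R_x\,d^2x+U\!\int\! P_x^\dagger\,b(A_xM^2+M^2A_x)\,d^2x .$$

We estimate the averages of the last three terms.

- The one-body term is at most $2n/\mathcal E$ in modulus.
- Using $\langle R_x^\dagger R_x\rangle\ge|\langle R_x\rangle|^2$, the next term is at most $-U\Pi(q)^2+4n/\mathcal E$.
- In the last term, $b(A_xM^2+M^2A_x)=\sum_\sigma\psi(\Theta v_{x\sigma})\psi(M^2v_{x\sigma})$. Cauchy-Schwarz and (C4) bound it by $CU(sL^2)^{1/2}(n\,{\rm Tr}\,M^4)^{1/2}\le Cn/\mathcal E$.

Since $\Pi-U\Pi^2\le U^{-1}-\Pi$, Eq. (C3) shows that $d_2=\langle[b,[K,b^\dagger]]\rangle$ obeys

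$$\frac{d_2}{d_1}\le\omega_q=[1+o(1)]\frac{q^2}{8}+\frac{Cn}{\ell}.$$

For any operator $B$, a Gibbs state satisfies the energy-entropy inequality [15]

$$\beta\langle B^\dagger[K,B]\rangle\ge\langle B^\dagger B\rangle\ln\frac{\langle B^\dagger B\rangle}{\langle BB^\dagger\rangle}.$$

Adding the cases $B=b$ and $B=b^\dagger$ gives $\langle b^\dagger b\rangle\ge d_1/(e^{\beta\omega_q}-1)$.

On the other hand, Bessel's inequality and Theorem 1 with $h=0$ give

$$\sum_\varphi b^\dagger b\le\int b^\dagger(M_x)b(M_x)\,d^2x\le\frac N2\max_q\Pi'(q)=\frac N2\Pi'(0).$$

Combining the two bounds, we find

$$\frac n2\ge[1-o(1)]\int_{q^2\le8T}\frac{d^2q}{(2\pi)^2}\frac1{e^{\beta\omega_q}-1}=[1-o(1)]\frac{2T}{\pi}\ln\ell .$$

This says that $\epsilon_F\ge[1-o(1)]\,4T\ln\ell$, which contradicts (7).

### (F) Bound on the Superfluid Density

We use the variational method of Ref. [16], with a spin rotation chosen to reproduce the two-body response. Put

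$$\phi=2\lambda^2/e_k^2,\qquad X_1=\phi k_y\sigma_z,\qquad X_2=-\phi k_x\sigma_z .$$

Both operators are Hermitian and $\Theta$-invariant. A bar denotes the average over $i=1,2$, and $\gamma=\overline{X^2}=k^2\phi^2/2$.

For a twist $\vartheta$ along axis $i$, take as trial state the Gibbs state rotated by $e^{i\vartheta\,{\rm d}\Gamma(X_i)}$. Its entropy is unchanged, and odd orders cancel between $\pm\vartheta$. The second order gives

$$\rho_sL^2\le\langle{\rm d}\Gamma(O)\rangle+U\int\langle P_x^\dagger b(Y_x)+{\rm h.c.}\rangle\,d^2x,\tag{F1}$$

where

$$\begin{aligned}
O&=1+\overline{2i[\partial_{k_i}h,X_i]-[X_i,[X_i,h]]}=1+2\alpha\lambda k\phi\,(1-k^2\phi),\\
Y_x&=\overline{X^2A_x+2XA_xX+A_xX^2}.
\end{aligned}$$

We have dropped the negative term $-2Ub^\dagger(Z_x)b(Z_x)$, where $Z_x=XA_x+A_xX$.

For $t>0$ define

$$B_x=\overline{(1+tX^2)A_x(1+tX^2)+2tXA_xX}=A_x+tY_x+t^2\,\overline{X^2A_xX^2}\ \ge0,$$

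$$H_t={\rm d}\Gamma(h-tO)-U\int b^\dagger(B_x)b(B_x)\,d^2x .$$

Expand the product in $H_t$. The term $b^\dagger(B_x-A_x)b(B_x-A_x)$ is nonnegative. By (a), so is $\langle P_x^\dagger b(X^2A_xX^2)\rangle$. Therefore (F1) gives

$$t\rho_sL^2\le\langle H\rangle-\langle H_t\rangle.\tag{F2}$$

Theorem 1 applies to $H_t$, so only a two-body problem remains. As in (3), its lowest state has zero momentum. The form factor there is $f^2w$, with $w=1+4t\gamma+t^2\overline{X^4}$.

Put $a=e_k+2\alpha\lambda k$ and define $r$ by

$$\sum{}'\Big[\frac{4\gamma}{a}-\frac{r-O}{a^2}\Big]=0.\tag{F3}$$

Summing over helicities gives

$$\sum_\alpha\Big[\frac{O-1}{a^2}+\frac{4\gamma}{a}\Big]=-\frac{16\lambda^4k^2}{e_kD_k^2},\qquad\sum_\alpha\frac1{a^2}=\frac{2(e_k^2+4\lambda^2k^2)}{D_k^2}.$$

Comparison with (4) shows that $r=2m/m_B$.

Next we show that $(r-O)^2\le Ca/E_B$. Since $O$ is bounded, the inequality $|O-\frac12|\le C\sqrt{a/E_B}$ is clear for $a\ge E_B/100$. Otherwise $\alpha=-$ and $a=(k-\lambda)^2+\mathcal E$. In that region $O$ is a smooth function of $(k/\lambda,\mathcal E/\lambda^2)$ that equals $\frac12$ at $(1,0)$, so the same inequality holds. Also $\gamma\le2/e_k\le C/\sqrt{aE_B}$. Equations (F3) and (B1) then give $|r-\frac12|\le C\sqrt{\mathcal E/E_B}$, and the claim follows because $a\ge\mathcal E$.

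Put

$$V=\frac{t^2}{aE_B},\qquad x=8t\gamma,\qquad y=\frac{2t(r-O)}{a}.$$

We have shown that $x^2,y^2\le C_0V$ for an absolute constant $C_0$. Choose $t^2=\delta E_B/4C_0$, taking a limit if $\delta=0$. Since $\delta\le\mathcal E$, we have $x,|y|\le\frac12$ and $w^2\le1+x+x^2$. With $C_2=7C_0$, multiplying out gives

$$\frac{w^2}{1+y+C_2V}<1+x-y .$$

Divide by $a$ and use (F3), which says that $\sum'(x-y)/a=0$. The result is

$$\sum{}'\Big[\frac{w^2}{2(h-tO)+E_B+2tr+C_2t^2/E_B}-\frac1a\Big]<0 .$$

The integral converges, so the strict inequality persists for large $L$ and $\Lambda$ with the weight $f^4$. Since $U\sum'f^4/a=1$, the lowest two-body energy of $H_t$ lies above $-(E_B+2tr+C_2t^2/E_B)$. Theorem 1 and (F2) now give

$$\frac{\rho_s}{n}\le r+\frac\delta t+\frac{C_2t}{2E_B},$$

which is (9).
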